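# A short proof that Julia sets of complex Hénon maps are not smooth

Claude

*Autonomous unpublished manuscript*

**§0. Introduction.** In one complex variable, the power maps and the Chebyshev polynomials have smooth Julia sets. Bedford and Kim [BK1] discovered that these examples have no counterpart among the polynomial automorphisms of $\mathbb C^2$. The aim of this note is to derive their result from Harnack's inequality and a classical residue formula.

For a polynomial automorphism $f$, let $K^+$ and $K^-$ be the sets of points with bounded forward and backward orbits, respectively. The Julia sets are $J^\pm=\partial K^\pm$. By Friedland and Milnor [FM], an automorphism of positive entropy is polynomially conjugate to a member of the family $\mathcal H$ of compositions
$$f=f_k\circ\cdots\circ f_1,\qquad f_j(x,y)=(y,\;p_j(y)-\delta_jx),$$
where $\delta_j\neq0$ and $p_j$ is monic of degree $d_j\ge2$. Such a map has degree $d=d_1\cdots d_k$ and constant Jacobian $\delta=\delta_1\cdots\delta_k$.

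Fornæss and Sibony [FS] showed that $J^+$ is not smooth for generic $f\in\mathcal H$. The proof in [BK1] for all $f$ has a dynamical part and an algebraic part. The first uses a lamination of $J^+$ and the theory of semi-parabolic points to show that $d-1$ of the fixed points would have multiplier exactly $d$. The second, Proposition 5.1 of [BK1], rules this out by a Gröbner basis computation. There are later theorems excluding semianalytic Julia sets [BK2] and smooth complex slices of Julia sets [CD], and both rely on that proposition. We will not need it in order to prove:

**Theorem** (Bedford–Kim). *If $f$ is a polynomial automorphism of $\mathbb C^2$ with positive entropy, then neither $J^+$ nor $J^-$ is a $C^1$ submanifold of $\mathbb C^2$, with or without boundary.*

Since $f^{-1}$ is also conjugate to a member of $\mathcal H$, it is enough to treat $J^+$ for $f\in\mathcal H$.

We keep the outline of [BK1], and §2 is their argument. The two main steps are different. First, Harnack's inequality shows that every fixed point on a smooth $J^+$ has a real multiplier $\beta\ge d$, with no discussion of neutral points. Second, this inequality already conflicts with Ueda's formula [U], which says that the numbers $1/\det(I-Df)$ at the fixed points add up to zero. Ueda used his formula to find saddle points, much as the holomorphic index formula is used to find repelling points in one variable (see [M]). We prove the case we need in §4. Apart from classical theorems, we quote only the basic facts listed at the start of §1.

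**§1. Reduction to a hypersurface.** Let $f\in\mathcal H$, and write $U^+=\mathbb C^2-K^+$ and $\|(x,y)\|=\max(|x|,|y|)$. The following properties are standard (see [FM], [BS1], [HO]).

(i) Up to terms of degree less than $d$, we have $f=(0,y^d)$ and $f^{-1}=(cx^d,0)$, with $c\ne0$. Each iterate of $f$ has finitely many fixed points.

(ii) The set $K^+$ is closed, and there is $R>0$ such that $K^+\subset\{|y|\le\max(|x|,R)\}$. If $z\in K^+$, then $\|f(z)\|\le\max(\|z\|,R)$, and $\|f^n(z)\|\le R$ for large $n$.

(iii) The Green function $G=\lim d^{-n}\log^+\|f^n\|$ is continuous on $\mathbb C^2$, zero on $K^+$, and positive and pluriharmonic on $U^+$. It satisfies $G\circ f=d\cdot G$.

(iv) The sets $U^+$ and $J^+$ are connected and unbounded. (For $J^+$ this also follows from [BS2]: it is the closure of the stable manifold of a saddle point.)

In §§1–3 we suppose that $J^+$ is a $C^1$ submanifold, possibly with boundary. As the boundary of a closed set, $J^+$ has no interior, so its real dimension is at most 3. Its tangent cone $C_q$ at a point $q$ is a real vector space, or a closed half of one if $q$ is a boundary point. Our first lemma is an instance of Hartogs' continuity principle.

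**Lemma 1.1.** *If $\dim J^+\le2$, or if $q$ is a boundary point of the manifold $J^+$, then $C_q$ contains a complex line through $0$.*

*Proof.* Take $q=0$. In either case $q$ has a neighborhood $N$ such that $N-J^+$ is connected. This set meets $U^+$, so it lies in $U^+$. Hence, if $S$ is compact and disjoint from $C_q$, then $tS\subset U^+$ for small $t>0$.

Suppose that $C_q$ contains no complex line. Then it is a subset of a totally real plane, a half of a complex line, or a 3-dimensional half-space with totally real edge. In suitable complex linear coordinates $(z,w)$ it therefore lies in
$$\Pi=\{\operatorname{Im}w=0,\ \operatorname{Im}z\ge0\}.$$
Consider the disks
$$\phi_s(\zeta)=(-i(s+\zeta^2),\,\zeta),\qquad |\zeta|\le1,\quad 0\le s\le1.$$
We have $\phi_s(\zeta)\in\Pi$ only when $s=\zeta=0$. So the compact set $S$ formed by the disk $\phi_1$ and the boundaries of all the disks misses $\Pi$. Fix $t>0$ with $tS\subset U^+$, and put
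$$\varepsilon=\min_{tS}G>0,\qquad \mu(s)=\min_{|\zeta|\le1}G(t\phi_s(\zeta)).$$
If $\mu(s)>0$, then $G(t\phi_s(\zeta))$ is harmonic in $\zeta$, and the minimum principle gives $\mu(s)\ge\varepsilon$. Thus the continuous function $\mu$ takes no value in $(0,\varepsilon)$. But $\mu(0)=0$ and $\mu(1)\ge\varepsilon$. ∎

**Proposition 1.2.** *$J^+$ has dimension 3 and no boundary.*

*Proof.* Suppose not. Let $E=J^+$ if $\dim J^+\le2$, and otherwise let $E$ be the boundary of the manifold $J^+$. Then $E$ is nonempty and closed, and $f(E)=E$. By Lemma 1.1, $E$ is a $C^1$ surface without boundary whose tangent planes are complex lines. Locally it is the graph of a solution of the Cauchy–Riemann equation, so it is a complex curve.

It is known that $K^+$ contains no closed complex curve; for an invariant curve we can see this by counting zeros. By (ii), the holomorphic function $x:E\to\mathbb C$ is proper, so it has a finite number $m\ge1$ of zeros, counted with multiplicity. Since $f$ is an automorphism of $E$, the function $x\circ f^{-1}$ also has $m$ zeros on $E$. On the other hand, (i) and (ii) give $x\circ f^{-1}=cx^d(1+o(1))$ at infinity on $E$. By Rouché's theorem on $E\cap\{|x|\le r\}$, with $r$ large, it has $dm$ zeros. This is impossible, because $d\ge2$. ∎

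**§2. The two sides of $J^+$.** We use the Jordan–Brouwer theorem in the following form: *if a connected $C^1$ hypersurface without boundary is a closed subset of $\mathbb R^4$, then its complement has exactly two components, and it is the boundary of each.* Let $\Omega$ denote the interior of $K^+$.

**Proposition 2.1.** *The set $\Omega$ is connected, and near each point of $J^+$ one side of $J^+$ lies in $U^+$ and the other in $\Omega$. Furthermore, $|\delta|<1$.*

*Proof.* The complement of $J^+$ is the disjoint union of the open sets $U^+$ and $\Omega$. By (iv), $U^+$ is one of its two components, so $\Omega$ is the other, and $\partial\Omega=\partial U^+=J^+$. This proves the first sentence.

For the second we recall the volume argument of [FM]. Let $B=\{\|z\|\le R\}$. By (ii), $K^+$ is the increasing union of the sets $f^{-n}(K^+\cap B)$, which have volume $|\delta|^{-2n}\operatorname{vol}(K^+\cap B)$. If $|\delta|\ge1$, it follows that $K^+-B$ has volume zero. Then $\Omega\subset B$, so $J^+=\partial\Omega$ is bounded, contrary to (iv). ∎

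**§3. Multipliers at fixed points.** The multipliers of a fixed point $q$ are the eigenvalues of $A=Df(q)$, and their product is $\delta$. Every fixed point lies in $J^+$ or in $\Omega$. At points of $J^+$ we rescale, following an idea that goes back to Fatou.

**Lemma 3.1.** *A fixed point $q\in J^+$ has a real multiplier $\beta\ge d$.*

*Proof.* Take $q=0$. Choose a complex linear form $\ell$ such that $T_qJ^+=\{\operatorname{Re}\ell=0\}$ and the half-space $H=\{\operatorname{Re}\ell>0\}$ points into $U^+$. Since $f$ preserves each side of $J^+$, we have $A(H)=H$. Therefore $\ell\circ A=\beta\ell$ for some real $\beta>0$, and $\beta$ is a multiplier.

Fix a vector $e$ with $\ell(e)=1$, and for small $t>0$ set
$$u_t(v)=\frac{G(tv)}{G(te)}.$$
On any relatively compact domain in $H$, the function $u_t$ is positive and pluriharmonic once $t$ is small. Also $u_t(e)=1$. By Harnack's theorem, every sequence $t\to0$ has a subsequence along which $u_t$ converges, locally uniformly on $H$, to a positive pluriharmonic function $u$. Passing to the limit in
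$$u_t\big(t^{-1}f(tv)\big)=d\cdot u_t(v)$$
gives $u\circ A=d\cdot u$. By Liouville's theorem, $u$ is constant on each complex line $\{\ell=\zeta\}$ in $H$. So $u=h\circ\ell$, where $h$ is positive and harmonic on the right half-plane, and
$$h(1)=1,\qquad h(\beta)=u(Ae)=d.$$

This holds for every limit $u$, so $G(\beta te)/G(te)\to d$ as $t\to0$. If $\beta\le1$, then for small fixed $t$ we would get $G(\beta^nte)\ge(3/2)^nG(te)\to\infty$, although $G$ is bounded near $0$. Thus $\beta>1$, and Harnack's inequality in the half-plane gives
$$d=h(\beta)\le\beta\,h(1)=\beta.\qquad ∎$$

The next lemma can be read off from the classification of recurrent Fatou components in [BS2]. We give a direct proof by Cartan's device of averaging the iterates.

**Lemma 3.2.** *There is at most one fixed point in $\Omega$. The multipliers of such a point can be labeled $a,b$ so that $|a|\le1$, $|b|<1$, and $a$ is not a root of unity.*

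*Proof.* Let $q\in\Omega$ be fixed. By (ii), the iterates $f^n$ are locally uniformly bounded on $\Omega$. Cauchy's estimates show that the powers $A^n$ are bounded, so $|a|,|b|\le1$. Since $|ab|=|\delta|<1$, we may take $|b|<1$.

For a linear form $\lambda$, Montel's theorem provides a subsequential limit $\lambda^*$ of the averages
$$\frac1N\sum_{n=0}^{N-1}\lambda\circ f^n.$$
It is holomorphic on $\Omega$, satisfies $\lambda^*\circ f=\lambda^*$, and agrees with $\lambda$ at every fixed point in $\Omega$.

Suppose that $a=1$, and choose $\lambda\ne0$ with $\lambda\circ A=\lambda$. The differential of $\lambda^*$ at $q$ is then $\lambda$, so there are local coordinates $(z,w)$ centered at $q$ with $z=\lambda^*-\lambda^*(q)$. In these coordinates $f(z,w)=(z,g(z,w))$, with $g_w(0,0)=b\ne1$. By the implicit function theorem, $\{g(z,w)=w\}$ is a curve of fixed points, contrary to (i). The same argument applied to $f^m$ shows that $a^m\neq1$ for all $m\ge1$.

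Now suppose that $q'\in\Omega$ is a second fixed point, and choose $\lambda$ with $\lambda(q')\ne\lambda(q)$. Since $\Omega$ is connected, $\lambda^*$ is not constant near $q$. Let $P$ be the first nonzero homogeneous term in the Taylor series of $\lambda^*-\lambda^*(q)$ at $q$, and let $m\ge1$ be its degree. Invariance of $\lambda^*$ gives $P\circ A=P$. But the eigenvalues of $P\mapsto P\circ A$ on forms of degree $m$ are $a^{m-j}b^j$, $0\le j\le m$, and none of these equals 1. ∎

**§4. A sum over the fixed points.** This section makes no assumption on $J^+$. We recall the theorems of Bézout and Jacobi (see [GH, Chapter 5, §2]): *Let the components of $\Phi:\mathbb C^2\to\mathbb C^2$ be polynomials of degree $d\ge2$ whose homogeneous parts of degree $d$ vanish together only at the origin. Then $\Phi$ has $d^2$ zeros, counted with multiplicity. If they are all simple, then*
$$\sum_{\Phi(q)=0}\frac1{\det D\Phi(q)}=0.$$
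For second iterates, Ueda's formula [U] follows at once.

**Lemma 4.1.** *Let $f\in\mathcal H$ and $F=f^2$. If no fixed point of $F$ has multiplier 1, then $F$ has exactly $d^2=\deg F$ fixed points, and*
$$\sum_{F(q)=q}\frac1{\det(I-DF(q))}=0.$$

*Proof.* The fixed points of $F$ are the zeros of $\Phi=f-f^{-1}$. By (i), the part of $\Phi$ of degree $d$ is $(-cx^d,y^d)$, so the theorems just stated apply. Writing $\Phi=f^{-1}\circ F-f^{-1}$, we find that at a fixed point $q$ of $F$,
$$D\Phi(q)=D(f^{-1})(q)\,\big(DF(q)-I\big).$$
Hence $\det D\Phi(q)=\delta^{-1}\det(I-DF(q))\neq0$, and the lemma follows. ∎

**§5. Proof of the Theorem.** Suppose that $J^+$ is a $C^1$ submanifold, possibly with boundary. We replace $f$ by $f^2$, so that every iterate $f^n$ is the square of a member of $\mathcal H$. By Proposition 2.1, $|\delta|<1$.

The results of §3 apply to each $f^n$, which has the same Julia set as $f$, degree $d^n$, and Jacobian $\delta^n$. They show that no fixed point of $f^n$ has multiplier 1. By Lemma 4.1, $f^n$ has $d^n$ fixed points, and the numbers
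$$\iota_n(q)=\frac1{\det(I-Df^n(q))}$$
at these points add up to zero.

At a fixed point $q\in J^+$ of $f^n$, the multipliers are $\beta\ge d^n$ and $\delta^n/\beta$. Thus
$$\iota_n(q)=\frac{-1}{(\beta-1)(1-\delta^n/\beta)},$$
and consequently
$$\operatorname{Re}\iota_n(q)<0,\qquad |\iota_n(q)|\le\frac1{(d^n-1)\,(1-|\delta/d|^n)}.\tag{1}$$

The first inequality, with $n=1$, shows that the fixed points of $f$ cannot all lie in $J^+$. Let $q_0\in\Omega$ be a fixed point, with multipliers $a,b$ as in Lemma 3.2. That lemma, applied to $f^n$, shows that the other $d^n-1$ fixed points of $f^n$ lie in $J^+$. Summing the second inequality in (1) over them gives $|\iota_n(q_0)|\le(1-|\delta/d|^n)^{-1}$, that is,
$$|1-a^n|\,|1-b^n|\ \ge\ 1-|\delta/d|^n\qquad\text{for all }n\ge1.\tag{2}$$

Since $ab=\delta\ne0$, the pigeonhole principle gives an $n\ge1$ for which $(a/|a|)^n$ and $(b/|b|)^n$ are both within $1/2$ of $1$. If $0\le r\le1$ and $|1-\omega|\le1/2$, then
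$$|1-r\omega|\le(1-r)+r|1-\omega|\le1-r/2.$$
For this $n$ we therefore have $|1-b^n|\le1$ and $|1-a^n|\le1-|a|^n/2$. Since $|a|>|\delta|$ and $d^n\ge2$, we obtain
$$|1-a^n|\,|1-b^n|\ \le\ 1-\frac{|a|^n}2\ <\ 1-\frac{|\delta|^n}{d^n}.$$
This contradicts (2), and the Theorem is proved. ∎
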